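\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Localization for subgraph counts]{Localization in random geometric graphs with too many copies of a connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random geometric graph on the torus, with connection radius $r\to0$, is conditioned to contain more than $1+\delta$ times the expected number of copies of a connected graph $H$ on $k$ vertices. Chatterjee and Harel proved that if $H$ is an edge and $r$ lies in a polynomial range, the excess sits in one ball of diameter $r$. We treat every connected $H$ and every $r$ for which the mean $\mu$ diverges. We determine the logarithmic asymptotics of the upper tail and show that localization has a sharp threshold, at $\mu$ of order $(\log n)^{k/(k-1)}$. Below it, the degrees remain bounded. Above it, one ball is filled uniformly by a giant clique, and beyond distance $O(r)$ from this ball no degree exceeds the usual order of the maximum degree. For the Euclidean norm, away from the threshold, we expand the log-probability up to a boundary layer term. This layer forces a second clique, smaller than the giant one by at most a factor of order $(\log(1/r))^{2/(d+1)}$.
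\end{abstract}
\maketitle

\section{Introduction}
The vertices of a random geometric graph are the points of a Poisson process of intensity $n$ on the $d$-dimensional unit torus, and two of them are adjacent when their distance is at most $r$. The typical behavior of its subgraph counts is described in Penrose's monograph \cite{Penrose}. This paper asks how unlikely it is for such a count to exceed its mean by a constant factor, and what the graph looks like when it does.

For the number of edges, these questions were studied by Chatterjee and Harel \cite{CH}. They assume that, for some fixed $\delta^*>0$,
\begin{equation}\label{CHrange}
n^{(\delta^*-2)/d}\le r\le n^{-\delta^*/d},
\end{equation}
and that $\log r/\log n$ converges. They prove that nearly all of the excess edges belong to a clique spread evenly over a ball of diameter $r$, and they deduce a large deviation principle. They also point out that their theorem does not decide whether the conditioned graph has other large cliques.

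For general subgraphs there are concentration inequalities, due to Bachmann and Reitzner \cite{BR}, Bonnet and Gusakova \cite{BG}, and Adamczak and Kutek \cite{AK}. These do not aim at the exact constant in the exponent or at the conditional structure. Hirsch and Owada \cite{HO1,HO2} prove large deviation principles for counts of components of a fixed size, to which a large clique contributes nothing. Condensation has been established for other spatial networks in \cite{HW,HHKMM}.

The Erd\H{o}s--R\'enyi graph suggests what may happen outside \eqref{CHrange}. There, the upper tail of a regular subgraph count changes from Poisson to localized behavior at a polylogarithmic value of the mean \cite{HMS,BB}; see also \cite{GHN}. A competition between one large summand and many small ones is likewise familiar from sums with stretched exponential tails \cite{Nagaev}.

We extend the theorem of \cite{CH} in three ways. First, we allow every connected graph and every $r\to0$ with diverging mean, and we find the exact threshold for localization. Second, we show that there are no unusually large cliques beyond distance $O(r)$ from the exceptional ball. Third, for the Euclidean norm, we compute the contribution of the boundary of the ball to the upper tail, and we deduce that other large cliques do occur next to the ball. Each of these goes beyond \cite{CH} already for the edge count.

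From \cite{CH} we take the division into cells, the separation of a few heavy cells from a bulk, the planting of a clique, and the use of the isodiametric inequality. Our estimate for the bulk is the counting argument behind the deletion method of Janson and Ruci\'nski \cite{JR}. The boundary term is obtained by symmetric rearrangement, which was applied to rare events in high-dimensional geometric graphs by Deka, Luo and Wu \cite{DLW}.

\section{Definitions and Main Results}
Fix $d\ge1$, a norm $\|\cdot\|$ on $\RR^d$, a number $\delta>0$, and a connected graph $H$ with vertex set $\{1,\dots,k\}$, $k\ge2$, and $e_H$ edges. Let $\chi$ be a Poisson process of intensity $n$ on $\RR^d/\mathbb{Z}^d$, and join two points if their distance is at most $r=r_n$. Lebesgue measure is denoted by $\lambda$, and $\tau$ is the volume of a ball of diameter $1$ in $\RR^d$. A convex set in the torus means the projection of a convex Borel set in $\RR^d$.

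An \emph{embedding} in a finite set $\xi$ is a $k$-tuple of distinct points of $\xi$ whose $i$th and $j$th entries are adjacent for each edge $ij$ of $H$. Let $X(\xi)$ be the number of embeddings. Thus $X:=X(\chi)$ is $|\mathrm{Aut}(H)|$ times the number of copies of $H$. In the next two integrals, which are over $(\RR^d)^{k-1}$, the connection radius is $1$:
\[
c_H:=\frac1{k!}\int X(\{0,x_2,\dots,x_k\})\,dx,\qquad
\Lambda(t):=\frac1{k!\,c_H}\int\bigl(e^{tX(\{0,x_2,\dots,x_k\})}-1\bigr)dx .
\]
For small $r$ we have $\mu:=\EE X=c_Hn^kr^{d(k-1)}$. Our standing assumption is
\begin{equation}\label{range}
r\to0\quad\text{and}\quad\mu\to\infty ,
\end{equation}
and the event of interest is $\UU:=\{X>(1+\delta)\mu\}$. Put
\[
\rho:=nr^d,\quad Q:=\mu^{1/k},\quad L:=\frac dk\log\frac1r,\quad
\gamma_n:=\frac{QL}{\mu},\quad \omega_n:=\rho+\frac{L}{\log(2+L/\rho)} .
\]
Without conditioning, the clique number and the maximum degree are of order $\omega_n$; see \cite[Chapter 6]{Penrose}.

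A clique carrying $\theta\mu$ embeddings will cost $\theta^{1/k}QL$ in the exponent. In very sparse graphs, $y\mu$ additional scattered embeddings will cost $\mu J(y)$, where
\[
J(y):=\sup_{t\ge0}\{t(1+y)-\Lambda(t)\},\qquad y\ge0 .
\]
For a single edge, $J(y)=\frac12[(1+y)\log(1+y)-y]$. Accordingly, define
\[
\Psi_\gamma(\theta):=\gamma\theta^{1/k}+J(\delta-\theta),\qquad
\gamma_c:=\sup_{0<\theta\le\delta}\frac{J(\delta)-J(\delta-\theta)}{\theta^{1/k}} .
\]
Lemma \ref{minimizer} shows that $0<\gamma_c<\infty$, and that for $0<\gamma<\gamma_c$ the function $\Psi_\gamma$ has a unique minimizer $\theta(\gamma)$ on $[0,\delta]$, which lies in $(0,\delta)$. We set $\theta(0):=\delta$.

\begin{theorem}\label{main}
Assume \eqref{range} and $\gamma_n\to\gamma\in[0,\infty]$. There is a constant $C$, depending only on $d$, the norm, $H$, $\delta$ and $\gamma$, with the following properties.

\textup{(a)} Let $\gamma<\gamma_c$ and $q:=(\theta(\gamma)\mu)^{1/k}$, and fix $\eps>0$. Conditionally on $\UU$, with probability tending to $1$, there is a ball $B$ of diameter $r$ such that
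\begin{enumerate}
\item every convex set $S$ of diameter at most $r$ satisfies
\[
\left|\frac{|\chi\cap S|}{q}-\frac{\lambda(S\cap B)}{\lambda(B)}\right|<\eps ;
\]
\item every vertex at distance more than $(2k+4)r$ from $B$ has degree at most $C\omega_n$.
\end{enumerate}

\textup{(b)} Let $\gamma>\gamma_c$. Conditionally on $\UU$, with probability tending to $1$, every vertex has degree at most $C$.
\end{theorem}

\begin{theorem}\label{rate}
Under \eqref{range},
\[
-\log\PP(\UU)=(1+o(1))\min_{0\le\theta\le\delta}\bigl\{\theta^{1/k}QL+\mu J(\delta-\theta)\bigr\}.
\]
\end{theorem}

The third result involves a one-dimensional variational problem. Let $\alpha:=(d-1)/2$ and $\phi(x):=x-x\log x$. A \emph{profile} is a nonincreasing function $g:\RR\to[0,1]$ that equals $1$ near $-\infty$ and $0$ near $+\infty$. Define
\begin{gather*}
S_+(g):=\int_0^\infty\phi(g),\qquad S_-(g):=\int_{-\infty}^0\bigl(1-\phi(g)\bigr),\\
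E(g):=\frac12\iint_{s+t>0}(s+t)^\alpha g(s)g(t)\,ds\,dt,
\end{gather*}
and let $\kappa_d$ be the supremum of $S_+-S_--E$ over all profiles. Let $\nu_d$ be the volume of the Euclidean unit ball, with $\nu_0=1$, and put
\[
\ell(b):=\Bigl(4\cdot8^\alpha\,\frac{\nu_{d-1}}{\nu_d}\,e_H\,b\Bigr)^{-2/(d+1)},\qquad \ell_n:=\ell(L/k).
\]

\begin{theorem}\label{layer}
We have $0<\kappa_d<\infty$ and $\kappa_1=\pi^2/12$. Suppose that the norm is Euclidean, $r\to0$, and $\log\mu/\log\log(1/r)\to\infty$. Then, with $q=(\delta\mu)^{1/k}$,
\begin{equation}\label{expansion}
-\log\PP(\UU)=q\Bigl[\log\frac{q}{\rho\tau}-1-\bigl(2d\kappa_d+o(1)\bigr)\ell_n\Bigr].
\end{equation}
Moreover, there is a $c>0$ such that, conditionally on $\UU$, with probability tending to $1$, the complement of every ball of diameter $r$ contains a clique of at least $c\ell_nq$ vertices.
\end{theorem}

When $H$ is an edge, \eqref{CHrange} forces $\gamma=0$, and $q^2$ is $2\delta$ times the expected number of edges. Property (1), with $\eps^2$ in place of $\eps<1$, then gives \cite[Theorem 2.1]{CH}. In general, $\gamma=0$ exactly when $\mu\gg(\log n)^{k/(k-1)}$, and the threshold lies at
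\[
\mu\sim\Bigl(\frac{\log n}{(k-1)\gamma_c}\Bigr)^{k/(k-1)} .
\]
For $0<\gamma<\gamma_c$ the clique supplies only the fraction $\theta(\gamma)/\delta$ of the excess. The transition is discontinuous: $\Psi_\gamma(\theta(\gamma))\le\Psi_\gamma(0)$ implies $\theta(\gamma)^{1-1/k}\ge\gamma/J'(\delta)$. At $\gamma=\gamma_c$, Theorem \ref{rate} applies, but we make no structural claim.

The answer to the question about other cliques depends on where one looks. Away from $B$, property (2) bounds them by the order of the unconditioned clique number. Close to $B$, Theorem \ref{layer} produces a clique that is within a power of a logarithm of the giant one. Applying (1) to the convex hull $S$ of this clique and to $S\cap B$ shows that, in the setting of Theorem \ref{layer}, $\eps$ cannot be replaced by $o(\ell_n)$. We do not prove that an error of order $\ell_n$ can be achieved.

\section{The Cell Decomposition}
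From now on lengths are multiplied by $1/r$. The connection radius is then $1$, the intensity is $\rho$, the torus has volume $e^{kL}$, and
\begin{equation}\label{Qrho}
Q=c_H^{1/k}\rho e^L,\qquad Q\to\infty,\qquad L\to\infty .
\end{equation}
By passing to subsequences, we may assume in all proofs that $\gamma_n\to\gamma$. The letters $C,c$ denote positive constants that depend only on $d$, the norm, $H$, $\delta$ and $\gamma$, and may change from line to line. Estimates are asserted for large $n$, after any small parameters have been fixed. We write $(m)_j=m(m-1)\cdots(m-j+1)$.

We will often use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $h\ge0$,
\[
\EE\sum_{x_1,\dots,x_j\in\chi\text{ distinct}}h(x,\chi)=\rho^j\int\EE\,h(x,\chi\cup\{x_1,\dots,x_j\})\,dx .
\]
For a Borel set $W$ it gives $\EE X(\chi\setminus W)\ge\mu(1-k\lambda(W)e^{-kL})$. Sorting pairs of embeddings by the number $i$ of common points, it also gives
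\begin{equation}\label{variance}
\operatorname{Var}X(\chi\setminus W)\le C\sum_{i=1}^k\rho^{2k-i}e^{kL}\le C\mu(1+\rho^{k-1})\le C\mu^2/Q .
\end{equation}

Partition the torus into at most $Ce^{kL}$ congruent half-open cubes $A_I$, called \emph{cells}, of diameter at most $1$ and volume at least $c$. Let $z_I$ be the center of $A_I$, and let $N_I:=|\chi\cap A_I|$. Two cells are \emph{near} if their distance is at most $k$. Each cell is near at most $C$ cells, itself included. An embedding has diameter at most $k-1$, so its points lie in pairwise near cells.

For $\gamma<\gamma_c$ and $\zeta>0$, let $\mathcal G_I(\zeta)$ be the event that some set $\xi\subset\chi$, contained in the ball of radius $2$ about $z_I$, has the following properties:
\begin{itemize}
\item $\bigl||\xi|-q\bigr|\le\zeta q$;
\item at least $(1-\zeta)q^2$ ordered pairs of points of $\xi$ are adjacent;
\item no cell contains more than $\zeta q$ points of $\chi\setminus\xi$.
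\end{itemize}
The following is a coarse form of Theorem \ref{main}.

\begin{theorem}\label{coarse}
Fix $\zeta>0$. If $\gamma<\gamma_c$, then $\PP(\bigcup_I\mathcal G_I(\zeta)\mid\UU)\to1$. If $\gamma>\gamma_c$, then $\PP(\max_IN_I\le\zeta Q\mid\UU)\to1$.
\end{theorem}

\section{Outline of the Proof}
In Section \ref{cells} we bound $X$, up to a small error, by the sum of two terms. One comes from cells with order $Q$ points, and the other from a bulk in which every cell has few points. Their costs add, which yields Theorems \ref{rate} and \ref{coarse}.

The shape of the clique affects the exponent only at order $Q$, whereas the leading order is $QL$. In Section \ref{ball} we therefore compare probabilities instead of computing them. Moving all points near the cluster into one ball cannot decrease $X$, and among nearly complete configurations those that fill a ball have the most entropy. A second comparison deletes the points of a distant cell and repairs the loss by adding far fewer points to the clique. This bounds the degrees.

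In Section \ref{boundary} we repeat the decomposition with errors of size $L^{-3}$. What remains is to maximize the entropy of a density, with a penalty for missing edges. Rearrangement makes the density radial, and magnifying the sphere of radius $1/2$ by $1/\ell_n$ leads to $\kappa_d$.

\section{Analysis of the Cell Counts}\label{cells}
\subsection{Large Deviation Estimates}
A Poisson variable of mean $m$ is at least $x>0$ with probability at most $(em/x)^x$. Set
\[
M:=\max\{10k,\,Qe^{-L/2}\}=o(Q),\qquad U:=\sum_IN_I1_{\{N_I>M\}} .
\]

\begin{lem}\label{crowded}
For all $x\ge0$, $\PP(U\ge x)\le2e^{-xL/6}$.
\end{lem}
\begin{proof}
If $j>M$, then \eqref{Qrho} gives $\PP(N_I=j)\le(Ce^{-L/2})^j\le e^{-jL/3}$. By independence,
\[
\EE e^{LU/6}\le\Bigl(1+\sum_{j>10k}e^{-jL/6}\Bigr)^{Ce^{kL}}\le2 .
\]
Now apply Markov's inequality.
\end{proof}

For a finite set $\chi'$, let $F(\chi')$ be the maximum of $X(\xi)$ over the sets $\xi\subset\chi'$ that have at most $M$ points in each cell. This function increases with $\chi'$. Write $F:=F(\chi)$.

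\begin{lem}\label{bulk}
\textup{(i)} Uniformly in $0<y\le1$,
\[
\PP(F\ge(1+y)\mu)\le\exp\bigl(-cy^2\min\{\mu,Qe^{L/2}\}\bigr).
\]
\textup{(ii)} If $\gamma>0$ and $y>0$ is fixed, then $\PP(F\ge(1+y)\mu)\le e^{-\mu J(y)+o(\mu)}$.
\end{lem}
\begin{proof}
Let $\xi$ attain the maximum defining $F$.

(i) Each embedding in $\xi$ shares a point with at most $\Delta:=CM^{k-1}$ embeddings in $\xi$. Let $j:=\lceil y\mu/(2\Delta)\rceil$. If $F\ge(1+y)\mu$, greedy selection gives at least $((1+y/2)\mu)^j$ sequences of $j$ pairwise disjoint embeddings. By the Mecke formula, the expected number of such sequences in $\chi$ is $\mu^j$. The probability is therefore at most $(1+y/2)^{-j}$. Finally, $\mu/M^{k-1}\ge c\min\{\mu,Qe^{L/2}\}$.

(ii) Here $Q^{k-1}=L/\gamma_n=O(L)$. Hence $M=10k$, $\rho\to0$, and the graph on $\xi$ has degrees at most $C$. Let $Z$ be the largest number of pairwise disjoint connected $(k+1)$-subsets of $\chi$. Let $F'$ be the maximum of $\sum_{Y\in\mathcal Y}X(Y)$ over families $\mathcal Y$ of pairwise disjoint $k$-subsets of $\chi$.

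The components of $\xi$ with exactly $k$ vertices carry at most $F'$ embeddings. Take a maximal disjoint family of connected $(k+1)$-subsets of $\xi$. Every vertex of a larger component is within graph distance $k$ of one of its members, so there are at most $CZ$ such vertices. Thus $F\le F'+CZ$.

The Mecke formula gives $\PP(Z\ge j)\le(C\rho\mu)^j/j!$. Since $\rho\to0$, we have $\mu^{-1}\log\PP(Z\ge\beta\mu)\to-\infty$ for each $\beta>0$. For $t\ge0$ the same formula gives
\[
\EE e^{tF'}\le\EE\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}\bigl(e^{tX(Y)}-1\bigr)=\sum_{j\ge0}\frac{(\mu\Lambda(t))^j}{j!}=e^{\mu\Lambda(t)} .
\]
So $\PP(F'\ge(1+y-C\beta)\mu)\le e^{-\mu J(y-C\beta)}$ for small $\beta$. Let $\beta\to0$.
\end{proof}

\subsection{Separating the Heavy Cells}
Let $M/Q\le\eta\le1$. Call a cell \emph{heavy} if $N_I>\eta Q$. Let $\chi^\eta$ be the set of points in heavy cells, and put $T:=|\chi^\eta|\le U$.

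\begin{lem}\label{split}
If $K\ge1$ and $U\le KQ$, then there are at most $K/\eta$ heavy cells, and
\[
X\le X(\chi^\eta)+F(\chi\setminus\chi^\eta)+CK^{k-1}\eta\mu .
\]
\end{lem}
\begin{proof}
The first claim is immediate. The first two terms account for the embeddings that lie in $\chi^\eta$ and for those that use only cells with at most $M$ points. Any other embedding has a point counted by $U$ and a point outside $\chi^\eta$. Every point is of at least one of these two kinds and $k\ge2$, so we can take the two points distinct. There are at most $KQ$ choices for the first. Given it, there are at most $C\eta Q$ choices for the second, and at most $CKQ$ for each remaining point.
\end{proof}

\subsection{Optimizing the Two Contributions}
\begin{lem}\label{minimizer}
We have $0<\gamma_c<\infty$. If $\gamma_c<\gamma<\infty$, the only minimizer of $\Psi_\gamma$ on $[0,\delta]$ is $0$. If $0<\gamma<\gamma_c$, the minimizer is unique and lies in $(0,\delta)$.
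\end{lem}
\begin{proof}
The function $\Lambda'$ is strictly increasing, convex and unbounded, and $\Lambda'(0)=1$. Hence $J'(y)=(\Lambda')^{-1}(1+y)$ is strictly increasing and concave, with $J'(0)=0$. The first two claims follow from the definition of $\gamma_c$. If $0<\gamma<\gamma_c$, that definition shows that $0$ is not a minimizer. Neither is $\delta$, because $\Psi_\gamma'(\delta)>0$. The critical points in $(0,\delta)$ solve $\theta^{1-1/k}J'(\delta-\theta)=\gamma/k$. The left side is strictly log-concave, so there are at most two. Two minimizers would have a third critical point between them.
\end{proof}

Let $\sigma:=\min\{\mu,QL\}$. With the conventions $1/0=\infty$ and $\infty\cdot0=0$, define
\[
R(x,y):=\max\{1,\gamma\}\,x+\max\{1,1/\gamma\}\,J(y),\qquad x,y\ge0 .
\]
The two coefficients are the limits of $QL/\sigma$ and $\mu/\sigma$. The function $R$ is nondecreasing in each variable and has compact level sets. Put
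\[
R_*:=\min\{R(x,y):x^k+y\ge\delta\}\in(0,\infty).
\]
The minimum in Theorem \ref{rate} equals $(R_*+o(1))\sigma$. If $\gamma\ne\gamma_c$, then $R_*$ is attained at a single point $(x_*,y_*)$. It satisfies $x_*^k+y_*=\delta$, with $x_*=\theta(\gamma)^{1/k}$ for $\gamma<\gamma_c$ and $x_*=0$ for $\gamma>\gamma_c$. This is clear for $\gamma\in\{0,\infty\}$, and is Lemma \ref{minimizer} otherwise.

\begin{lem}\label{lower}
$\liminf\sigma^{-1}\log\PP(\UU)\ge-R_*$.
\end{lem}
\begin{proof}
Fix $(x,y)$ with $x^k+y>\delta$ and $R(x,y)<\infty$. The infimum of $R$ over such pairs is $R_*$. Fix a cell $A$ and a number $0<\beta<x^k+y-\delta$. For large $n$, the two independent events
\[
\{|\chi\cap A|\ge xQ\}\quad\text{and}\quad\{X(\chi\setminus A)>(1+y-\beta)\mu\}
\]
together imply $\UU$. By Stirling's formula and \eqref{Qrho}, the first has probability at least $e^{-(1+o(1))xQL}$. If $y=0$, the probability of the second tends to $1$ by \eqref{variance}.

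If $y>0$, then $\gamma>0$ and so $\rho\to0$. We use a standard blocking argument, as in \cite{HO1,HO2}. Divide the torus into congruent cubes of side $s$, where $s\to\infty$ and $\rho s^d\to0$, and discard the at most $2^d$ cubes that meet $A$. Let $Z_i$ be the number of embeddings in the $i$th cube if it contains exactly $k$ points, and $0$ otherwise. These variables are independent, and for fixed real $t$,
\[
\EE e^{tZ_i}-1=(1+o(1))\,c_H\rho^ks^d\Lambda(t)\to0 .
\]
Therefore $\mu^{-1}\log\EE e^{t\sum Z_i}\to\Lambda(t)$. Since $\Lambda$ is finite and differentiable on $\RR$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} says that $\sum Z_i/\mu$ satisfies a large deviation principle with speed $\mu$, whose rate is the Legendre transform of $\Lambda$. The rate at $1+y$ is $J(y)$, so the second event has probability at least $e^{-\mu J(y)-o(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rate} and \ref{coarse}]
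For the rest of the paper let $K:=6(R_*+1)$. Lemmas \ref{crowded} and \ref{lower} give
\begin{equation}\label{Usmall}
\PP(U>KQ)=o(\PP(\UU)).
\end{equation}
Fix $\eta\in(0,1)$, and put $x_n:=T/Q$ and $y_n:=(F(\chi\setminus\chi^\eta)/\mu-1)_+$. By Lemma \ref{split}, on $\UU\cap\{U\le KQ\}$,
\begin{equation}\label{constraint}
\delta-C\eta\le X(\chi^\eta)/\mu+y_n\le x_n^k+y_n .
\end{equation}
We claim that for every closed $\Gamma\subset[0,\infty)^2$,
\begin{equation}\label{joint}
\limsup\sigma^{-1}\log\PP\bigl(U\le KQ,\ (x_n,y_n)\in\Gamma\bigr)\le-\inf_\Gamma R .
\end{equation}

First let $\Gamma=[x,\infty)\times[y,\infty)$. If $x=0$, then \eqref{joint} follows from Lemma \ref{bulk}, using (i) when $\gamma=0$ and (ii) otherwise. Suppose $x>0$. There are $e^{O(L)}$ choices for the union $A$ of the heavy cells. For fixed $A$, the count $|\chi\cap A|$ is independent of $F(\chi\setminus A)$, and the latter is at most $F$. So the probability in \eqref{joint} is at most
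\[
e^{O(L)}\Bigl(\frac{C\rho}{\eta xQ}\Bigr)^{xQ}\,\PP\bigl((F/\mu-1)_+\ge y\bigr).
\]
The product of the first two factors is $e^{-(1+o(1))xQL}$, and the third was just estimated.

For general $\Gamma$, let $R'<\inf_\Gamma R$. By lower semicontinuity, each point of $\Gamma$ is interior, relative to $[0,\infty)^2$, to a quadrant at whose corner $R>R'$. Two further such quadrants cover the complement of a large square. Thus finitely many cover $\Gamma$, and \eqref{joint} follows.

Apply \eqref{joint} to $\{x^k+y\ge\delta-C\eta\}$ and let $\eta\to0$. Since $R$ has compact level sets, the infimum tends to $R_*$. With Lemma \ref{lower}, this proves Theorem \ref{rate}.

Now let $\gamma\ne\gamma_c$ and fix a small $\beta>0$. Compactness also gives an $\eta\le\beta$ for which the infimum of $R$ over
\[
\{x^k+y\ge\delta-C\eta,\ |x-x_*|+|y-y_*|\ge\beta\}
\]
exceeds $R_*$. By \eqref{Usmall}--\eqref{joint}, with conditional probability tending to $1$,
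\[
|T-x_*Q|\le\beta Q\quad\text{and}\quad X(\chi^\eta)\ge(x_*^k-C\beta)\mu .
\]
If $\gamma>\gamma_c$, it follows that every cell has at most $\beta Q$ points. If $\gamma<\gamma_c$, then $x_*Q=q$. Looking at one edge of $H$, we see that $\chi^\eta$ has at least $X(\chi^\eta)/T^{k-2}\ge(1-C\beta)q^2$ ordered adjacent pairs. Hence some $v\in\chi^\eta$ is adjacent to all but $C\beta q$ points of $\chi^\eta$. For small $\beta$, the set $\xi$ of these neighbors witnesses $\mathcal G_I(\zeta)$, where $v\in A_I$.
\end{proof}

\section{Moving from Cells to a Ball}\label{ball}
\subsection{A Geometric Lemma}
For a compactly supported probability measure $\pi$ on $\RR^d$, put
\[
D(\pi):=\pi^{\otimes2}\{(x,y):\|x-y\|>1\},\qquad \Ent(\pi):=-\int f\log(\tau f),
\]
where $f$ is the density of $\pi$. If there is no density, $\Ent(\pi):=-\infty$. We identify densities with measures. For measures on a fixed closed ball $W$, the relative entropy with respect to the uniform law is $\log(\lambda(W)/\tau)-\Ent(\pi)$. So, in the weak topology, $\Ent$ is upper semicontinuous there. Also, $D$ is lower semicontinuous.

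\begin{lem}\label{iso}
Let $\pi_j$ be probability measures on $W$ with $D(\pi_j)\to0$ and $\liminf\Ent(\pi_j)\ge0$. Then every weak limit point is the uniform law on a ball of diameter $1$.
\end{lem}
\begin{proof}
A limit point $\pi$ has $D(\pi)=0$, so the convex hull $Y$ of its support has diameter at most $1$. By Jensen's inequality, $0\le\Ent(\pi)\le\log(\lambda(Y)/\tau)$, with equality on the right only if $\pi$ is uniform on $Y$. The isodiametric inequality in normed spaces \cite[\S11.2]{BZ} states that $\lambda(Y)\le\tau$, with equality only if $Y$ is a ball of diameter $1$.
\end{proof}

\subsection{The Shape of the Clique}
\begin{proof}[Proof of Theorem \ref{main}\textup{(a)(1)}]
Let $\zeta>0$ be small in terms of $\eps$. Let $W$ be the closed ball of radius $2k+2$ about $0$, and set $W_I:=z_I+W$ and $m:=|\chi\cap W_I|$. Let $\pi_I$ be the empirical probability measure of $\chi\cap W_I$, translated to $W$. On $\mathcal G_I(\zeta)$ we have $|m-q|\le C\zeta q$ and $D(\pi_I)\le C\zeta$. We claim that, on this event,
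\begin{equation}\label{compress}
X\le X(\chi\setminus W_I)+(m)_k .
\end{equation}
Call a point of $\chi\cap W_I$ \emph{inner} if it is within distance $k+2$ of $z_I$, and \emph{outer} otherwise. If there are $j$ outer points, then $m-j\ge|\xi|\ge q/2$. An embedding that meets $W_I$ either consists of inner points or contains an outer point. In the second case it avoids $\xi$, so each outer point lies in at most $C(\zeta q)^{k-1}\le(m-j)_{k-1}$ embeddings. Since $(m-j)_k+j(m-j)_{k-1}\le(m)_k$, the claim follows.

Thus $\UU\cap\mathcal G_I(\zeta)$ implies the event $\mathcal E_I$ that $m\ge q/2$, that the right side of \eqref{compress} exceeds $(1+\delta)\mu$, and that no cell contains more than $\zeta q$ points of $\chi\setminus W_I$. This event is determined by $m$ and $\chi\setminus W_I$. Given these, the points in $W_I$ are independent and uniform. The event $\mathcal K_I$ that they all lie within distance $1/2$ of $z_I$ has conditional probability $(\tau/\lambda(W))^m$.

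Clearly $\mathcal E_I\cap\mathcal K_I\subset\UU$. On $\mathcal E_I\cap\mathcal K_I$, some cell within distance $1/2$ of $z_I$ has at least $cq>\zeta q$ points. If $\mathcal E_{I'}$ occurs as well, then $W_{I'}$ must meet this cell, which leaves at most $C$ choices of $I'$. Consequently
\begin{equation}\label{overlap}
\sum_I\PP(\mathcal E_I\cap\mathcal K_I)\le C\,\PP(\UU).
\end{equation}

Let $\Gamma$ be the weak closure of the set of probability measures $\pi$ on $W$ such that
\[
\sup_{S\text{ convex}}|\pi(S)-\lambda(S\cap B)/\tau|\ge\eps/2\quad\text{for every ball $B\subset W$ of diameter $1$.}
\]
Weak convergence to an absolutely continuous law on $\RR^d$ is uniform over convex Borel sets \cite[Theorem 4.2]{Rao}. Hence $\Gamma$ contains no uniform law on a ball of diameter $1$. By Lemma \ref{iso}, there is a $\beta>0$ such that, for small $\zeta$, $\Ent\le-2\beta$ on the closed set $\Gamma':=\Gamma\cap\{D\le C\zeta\}$.

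By Sanov's theorem \cite[Theorem 6.2.10]{DZ}, the empirical measure of $m$ independent samples lies in a closed set with probability at most $e^{-m(h-o(1))}$, if $h$ is a lower bound for the relative entropy on that set. So, on $\mathcal E_I$, the conditional probability of $\pi_I\in\Gamma'$ is at most $e^{-\beta m}(\tau/\lambda(W))^m$. With \eqref{overlap},
\[
\sum_I\PP\bigl(\UU\cap\mathcal G_I(\zeta)\cap\{\pi_I\in\Gamma\}\bigr)\le e^{-\beta q/2}\sum_I\PP(\mathcal E_I\cap\mathcal K_I)=o(\PP(\UU)).
\]
By Theorem \ref{coarse}, with conditional probability tending to $1$, there is an $I$ for which $\mathcal G_I(\zeta)$ occurs and $\pi_I\notin\Gamma$. A set of diameter at most $1$ then contains at most $C\zeta q$ points outside $W_I$, and $|m/q-1|\le C\zeta$. This gives (1) when $\zeta$ is small.
\end{proof}

\subsection{Degrees Away from the Clique}
If $\gamma<\gamma_c$, property (1) provides a constant $c_0>0$ such that the event
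\[
\mathcal V:=\{c_0Q\le N_I\le2q\text{ for some }I\}
\]
satisfies $\PP(\mathcal V\mid\UU)\to1$. If $\gamma>\gamma_c$, let $\mathcal V$ be the sure event and $c_0:=1$.

\begin{lem}\label{repair}
For $\gamma\ne\gamma_c$, uniformly in $0\le u\le\mu$,
\[
\PP\bigl(\mathcal V\cap\{X>(1+\delta)\mu-u\}\bigr)\le\exp\bigl(CL(1+u/Q^{k-1})\bigr)\PP(\UU).
\]
\end{lem}
\begin{proof}
Let $\gamma<\gamma_c$. A point added to a cell with at least $c_0Q$ points creates at least $cQ^{k-1}$ embeddings. With $j:=\lceil u/(cQ^{k-1})\rceil\le CQ$, the Mecke formula gives
\begin{multline*}
(\rho\lambda(A_I))^j\,\PP\bigl(c_0Q\le N_I\le2q,\ X>(1+\delta)\mu-u\bigr)\\
\le\EE\bigl[(N_I)_j1_{\{N_I\le2q+j\}}1_\UU\bigr]\le(CQ)^j\,\PP(\UU).
\end{multline*}
Now use \eqref{Qrho} and sum over $I$.

Let $\gamma>\gamma_c$. Since $R_*\to\infty$ as $\delta\to\infty$, Theorem \ref{rate} provides a constant $K'$ with $\PP(X>K'\mu)\le\PP(\UU)^2$. For $s\le(1+\delta)\mu$, the Mecke formula, the Cauchy--Schwarz inequality and \eqref{variance} give
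\[
\mu\PP(X>s-1)\le\EE[X1_{\{X>s\}}]\le K'\mu\PP(X>s)+C\mu\PP(\UU)\le C\mu\PP(X>s).
\]
Iterate this $\lceil u\rceil$ times, and note that $L/Q^{k-1}=\gamma_n\ge\gamma_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)(2)} and \textup{(b)}]
Let $h\le h_0:=\zeta Q$, where $\zeta<c_0$ is a small constant. Let $\mathcal N(I,j,h)$ be the event that $N_I=j$ and that every cell near $A_I$ has at most $h$ points. On this event, deleting the points of $A_I$ destroys at most $u:=Cjh^{k-1}\le\mu$ embeddings. If $\UU\cap\mathcal V$ also occurs, then the configuration $\chi\setminus A_I$ belongs to the event in Lemma \ref{repair}. This last condition is independent of $N_I$, and it implies that $\chi$ belongs to the same event. Hence
\begin{equation}\label{tilt}
\PP\bigl(\mathcal V\cap\mathcal N(I,j,h)\mid\UU\bigr)\le e^{CL}\Bigl(\frac{C\rho}{j}\,e^{CL(h/Q)^{k-1}}\Bigr)^j .
\end{equation}

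Choose $\zeta$ so that $C\zeta^{k-1}\le1/4$, and let $h_1:=\max\{C_1,Qe^{-L/2}\}$ for a large constant $C_1$. For $h=h_0$ and $j>h_1$, the right side of \eqref{tilt} is at most $e^{CL}(Ce^{-L/4})^j$. Its sum over $I$ and $j>h_1$ tends to $0$. Thus, with conditional probability tending to $1$, a cell has at most $h_1$ points whenever all cells near it have at most $h_0$. If $\gamma>\gamma_c$, then $h_1=C_1$, and (b) follows from Theorem \ref{coarse}.

If $\gamma<\gamma_c$, then $L(h_1/Q)^{k-1}\le C_1^{k-1}\gamma_n+o(1)$ is bounded. So for $h=h_1$, the right side of \eqref{tilt} is at most $e^{CL}(C\rho/j)^j$. Since $\omega_n/\rho\ge c\sqrt{2+L/\rho}$, for a large constant $C_2$ we have
\[
\sum_{j>C_2\omega_n}(C\rho/j)^j\le2(2+L/\rho)^{-C_2\omega_n/2}\le2e^{-C_2L/2}.
\]
Thus, with conditional probability tending to $1$, a cell has at most $C_2\omega_n$ points whenever all cells near it have at most $h_1$.

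We may assume that $\eps q\le h_0$. By (1), cells disjoint from $B$ then have at most $h_0$ points. Hence cells at distance more than $k+1$ from $B$ have at most $h_1$ points, and those at distance more than $2k+2$ have at most $C_2\omega_n$. This proves (2).
\end{proof}

\section{Proof of the Boundary Layer Expansion}\label{boundary}
In this section the norm is the Euclidean norm $|\cdot|$. We will use the inequality
\begin{equation}\label{young}
\phi(x)\le zx+e^{-z}\qquad(x\ge0,\ z\in\RR),
\end{equation}
which is an equality at $x=e^{-z}$.

\subsection{The One-Dimensional Problem}
For a profile $g$ and $|\zeta|\le1/2$, put
\[
\Phi_\zeta(g):=(1+\zeta)S_+(g)-(1-\zeta)\bigl(S_-(g)+E(g)\bigr),\qquad m_+(g):=\int_0^\infty g .
\]

\begin{lem}\label{profile}
We have $0<\kappa_d<\infty$, $\kappa_1=\pi^2/12$, and $\sup_g\Phi_\zeta(g)\to\kappa_d$ as $\zeta\to0$. There is a $c_1>0$ such that $\Phi_{1/2}(g)\le\kappa_d/4$ whenever $m_+(g)\le c_1$.
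\end{lem}
\begin{proof}
For $g=1_{(-\infty,a)}$ with $a>0$ we have $\Phi_0(g)=a-Ca^{\alpha+2}$. So $\kappa_d>0$.

For general $g$, let $a:=\inf\{s\ge0:g(-s)\ge1/2\}$. Since $1-\phi(1/2)>1/7$, we have $a\le7S_-$. Restricting the integral defining $E$ to $t<-a$ gives
\[
E\ge\int_0^\infty g(s)\frac{(s-a)_+^{\alpha+1}}{4(\alpha+1)}\,ds .
\]
Apply \eqref{young} with $z=y+(s-a)_+^{\alpha+1}/(32(\alpha+1))$ and integrate over $s>0$. This gives $S_+\le ym_++E/8+e^{-y}(7S_-+C)$. For $y\ge\log28$ it follows that
\[
\Phi_\zeta\le\Phi_{1/2}\le2ym_+-E/4+Ce^{-y}.
\]
As $m_+\le1+\sqrt{2E}$, the right side is bounded above for fixed $y$. So $\sup_g\Phi_\zeta$ is a finite convex function of $\zeta$, and is continuous at $0$. Choosing $y$ large and then $c_1$ small proves the last assertion.

Let $d=1$, and put $G(s):=\int_s^\infty g$. Then $E=\frac12G(0)^2+\int_0^\infty G(s)g(-s)\,ds$. Define $w(x)$ by $e^{-x}+e^{-w(x)}=1$; this curve is familiar as the limit shape of random partitions \cite{Vershik}. For $s>0$ with $G(s)>0$, \eqref{young} gives
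\[
\phi(g(s))+\phi(g(-s))-1\le w(G(s))g(s)+G(s)g(-s).
\]
Where $G(s)=0$, the left side is at most $0$ almost everywhere. Integrating,
\[
\Phi_0(g)\le\int_0^{G(0)}(w(x)-x)\,dx\le\int_0^{\log2}(w(x)-x)\,dx=\frac12\int_0^\infty w=\frac{\pi^2}{12},
\]
by the symmetry of the curve about the diagonal. All these inequalities are equalities for $g(s)=1/(1+e^s)$. Truncations of this function are profiles whose values approach $\pi^2/12$.
\end{proof}

\subsection{Entropy with a Penalty for Missing Edges}
Let $\mathcal D_b$ be the set of bounded, compactly supported probability densities on $\RR^d$ that vanish outside a set of measure at most $b^4$. Let $D_H(f)$ be the probability that $k$ independent points with density $f$ do not form an embedding. Thus $D\le D_H\le e_HD$. Define
\[
\Theta_b(f):=\Ent(f)-bD_H(f).
\]

\begin{pro}\label{variational}
Let $b\to\infty$ and $\ell=\ell(b)$.

\textup{(i)} For each profile $g$ there are uniformly bounded densities $f=f_b$, supported in the unit ball, with $\Ent(f)=O(\ell)$, $D_H(f)=O(\ell/b)$ and $\Theta_b(f)\ge(2d\,\Phi_0(g)-o(1))\ell$.

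\textup{(ii)} $\sup_{f\in\mathcal D_b}\Theta_b(f)\le(2d\kappa_d+o(1))\ell$.

\textup{(iii)} For large $b$, if $f\in\mathcal D_b$ gives mass at least $1-c_1\ell$ to some ball of diameter $1$, then $\Theta_b(f)\le d\kappa_d\ell$.
\end{pro}
\begin{proof}
We begin with two formulas. Since $\int f=1$,
\begin{equation}\label{entform}
\Ent(f)=\frac1\tau\int\bigl(\phi(\tau f)-1_{\{|x|\le1/2\}}\bigr)dx ,
\end{equation}
and for radial integrands $dx/\tau$ becomes $2d(2a)^{d-1}da$, where $a=|x|$.

Next, let $f$ be radial and supported in $\{|x|\le1/2+\zeta\}$, with $\zeta$ small. Let $g_0(s)$ be the value of $\tau f$ at radius $1/2+\ell s$, and $0$ if this radius is negative. Two points of the support, at radii $a$ and $a'$, can be nonadjacent only if $u:=a+a'-1>0$. In that case both radii are within $\zeta$ of $1/2$. If $\vartheta$ is the angle between one point and the negative of the other, they are nonadjacent exactly when
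\[
\sin^2(\vartheta/2)<\frac{u(2+u)}{4aa'}=2u(1+O(\zeta)).
\]
For uniform directions this has probability $(1+O(\zeta))(8u)^\alpha\nu_{d-1}/(d\nu_d)$, also when $d=1$. Integrating over the radii and using the definition of $\ell$,
\begin{equation}\label{energyform}
be_HD(f)=(1+O(\zeta))\,2d\ell\,E(g_0).
\end{equation}

For (i), take $f(x)=g((|x|-1/2)/\ell)/(\tau Z)$. The normalizing constant satisfies $Z=1+2d\ell\int(g-1_{(-\infty,0)})+O(\ell^2)$. Therefore
\[
\Ent(f)=\log Z-2d\ell\int g\log g+O(\ell^2)=2d\ell\bigl(S_+(g)-S_-(g)\bigr)+O(\ell^2).
\]
Formula \eqref{energyform} with $\zeta=O(\ell)$ gives $bD_H(f)\le(2dE(g)+o(1))\ell$.

For (ii) and (iii), it suffices to consider a sequence $b\to\infty$ and densities $f\in\mathcal D_b$ with $\Theta_b(f)\ge0$. The Brascamp--Lieb--Luttinger inequality \cite{BLL} states that, for nonnegative functions $f_j$ on $\RR^d$ and real numbers $a_{ji}$, the integral $\int\prod_jf_j(\sum_ia_{ji}x_i)\,dx_1\cdots dx_k$ does not decrease when every $f_j$ is replaced by its symmetric decreasing rearrangement. Apply it to
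\[
1-D_H(f)=\int\prod_if(x_i)\prod_{ij\text{ an edge of }H}1_{\{|x_i-x_j|\le1\}}\,dx .
\]
Rearrangement preserves $\Ent$ and $\mathcal D_b$, so we may assume that $f$ is radial and nonincreasing. The hypothesis of (iii), if it held before, now holds for the ball centered at $0$.

We next truncate $f$. Suppose that $\Theta_b(f)\ge-1$, and that for some fixed $a,\beta>0$,
\begin{equation}\label{far}
\int_{|y-x|>1}f(y)\,dy\ge\beta\quad\text{whenever }|x|>a .
\end{equation}
Let $p$ be the mass of $\{|x|>a\}$. The event that the first point lies there and is nonadjacent to a specified neighbor in $H$ has probability at least $\beta p$. Since $\Ent(f)\le\log(b^4/\tau)$, we have $D_H(f)\to0$, and hence $p\to0$. Let $\hat f$ be $f$ conditioned on $\{|x|\le a\}$. Then
\begin{align*}
D_H(f)&\ge(1-p)^kD_H(\hat f)+\beta p,\\
\Ent(f)&\le(1-p)\Ent(\hat f)+\phi(p)+p\log(b^4/\tau).
\end{align*}
With $\hat b:=(1-p)^{k-1}b\sim b$, inequality \eqref{young} yields
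\[
\Theta_b(f)\le(1-p)\Theta_{\hat b}(\hat f)+e^{-\beta b/2}.
\]
The error is $o(\ell)$ and $\ell(\hat b)\sim\ell(b)$, so we may replace $(f,b)$ by $(\hat f,\hat b)$. If $a\ge1/2$, this does not increase the mass of $\{|x|>1/2\}$.

By symmetry of $f$, \eqref{far} holds with $a=1$ and $\beta=1/2$. After this truncation, $f$ is supported in the unit ball and $\Theta_b(f)\ge-o(1)$. By Lemma \ref{iso} and symmetry, $f$ converges weakly to the uniform law on $\{|x|\le1/2\}$. Fix a small $\zeta>0$. Half-spaces at distance $1/2-\zeta$ from the origin then have mass bounded below, so \eqref{far} holds with $a=1/2+\zeta$ and some $\beta=\beta(\zeta)$. We truncate a second time, at this radius.

A point of the support can now be nonadjacent only to points of $\{|y|>1/2-\zeta\}$, a set of mass at most $C\zeta$. Of two distinct edges of $H$, one has an endpoint outside the other. So the probability that both are missing is at most $C\zeta D(f)$, and Bonferroni's inequality gives $D_H(f)\ge(1-C\zeta)e_HD(f)$.

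Let $g:=\min\{1,g_0\}$ on $(-\zeta/\ell,\infty)$, and $g:=1$ elsewhere. This is a profile, with $\phi(g)\ge\phi(g_0)$ and $E(g)\le E(g_0)$. By \eqref{entform} and \eqref{energyform},
\[
\Theta_b(f)\le2d\ell\,\Phi_{C\zeta}(g).
\]
Letting $b\to\infty$ and then $\zeta\to0$, we obtain (ii) from Lemma \ref{profile}. The mass of $\{|x|>1/2\}$ is at least $2d\ell\,m_+(g)$. Under the hypothesis of (iii), therefore, $m_+(g)\le c_1$. The original value of $\Theta_b(f)$ is then at most $(d\kappa_d/2+o(1))\ell$.
\end{proof}

\subsection{Returning to the Point Process}
\begin{proof}[Proof of Theorem \ref{layer}]
The assertions about $\kappa_d$ are in Lemma \ref{profile}. By assumption, $Q$ exceeds every fixed power of $L$; in particular $\gamma=0$. Put
\[
\eta:=L^{-3},\qquad L_*:=\log\frac q{\rho\tau}-1=L+O(1).
\]
Since $\ell_n\ge c/L$, we have $\eta L=o(\ell_n)$.

\emph{Lower bound on $\PP(\UU)$.} Fix a profile $g$, and take $f$ from Proposition \ref{variational}(i) with $b=L/k$. Let $W$ be the unit ball and
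\[
m:=\bigl\lceil(1+2\eta)\,q\,(1-D_H(f))^{-1/k}\bigr\rceil .
\]
Let $\mathcal A\subset W^m$ consist of the tuples with
\[
X(\{x_1,\dots,x_m\})\ge(1+\eta)q^k\quad\text{and}\quad\sum_i\log(\tau f(x_i))\le m(\eta-\Ent(f)).
\]
Under $f^{\otimes m}$, the two left sides have means $(1-D_H(f))(m)_k$ and $-m\Ent(f)$, and variances $O(m^{2k-1})$ and $O(m)$. As $m\eta^2\to\infty$, Chebyshev's inequality gives $f^{\otimes m}(\mathcal A)\ge1/2$. So the volume of $\mathcal A$ is at least $\frac12\tau^me^{m(\Ent(f)-\eta)}$. The probability that $\chi\cap W$ is a configuration in $\mathcal A$ is this volume times $e^{-\rho\lambda(W)}\rho^m/m!$.

Independently, \eqref{variance} shows that $X(\chi\setminus W)>(1-\delta\eta)\mu$ with probability tending to $1$. The two events together imply $\UU$. By Stirling's formula,
\begin{align*}
-\log\PP(\UU)&\le m\Bigl[\log\frac m{\rho\tau}-1-\Ent(f)+\eta\Bigr]+C\rho+C\log m\\
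&=q\bigl[L_*-\Theta_b(f)+o(\ell_n)\bigr].
\end{align*}
Here we used $m/q=1+D_H(f)/k+O(D_H(f)^2+\eta)$ and the bounds in Proposition \ref{variational}(i). Optimizing over $g$ gives one half of \eqref{expansion}.

\emph{Upper bound on $\PP(\UU)$.} By \eqref{Usmall}, Lemma \ref{bulk}(i) and Theorem \ref{rate}, we have $U\le KQ$ and $F\le(1+\eta)\mu$ outside an event of probability $o(\PP(\UU))$. On the rest of $\UU$, Lemma \ref{split} shows that there are at most $K/\eta$ heavy cells, and that
\begin{equation}\label{fine}
T\le KQ,\qquad X(\chi^\eta)\ge(1-C\eta)q^k .
\end{equation}
Divide each cell into $\lceil1/\eta\rceil^d$ congruent subcubes. They have diameter at most $\eta$; call their volume $v$. A \emph{pattern} lists the heavy cells and the number $m_i$ of points in each of their subcubes. We consider only patterns arising from the configurations just described. Their number is at most
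\[
(Ce^{kL})^{K/\eta}(KQ+1)^{C\eta^{-d-1}}=e^{o(q\ell_n)} .
\]
Fix one, and let $f_0$ be the density equal to $m_i/(Tv)$ on the $i$th subcube. The pattern has probability at most
\begin{equation}\label{pattern}
\prod_{i:\,m_i>0}\Bigl(\frac{e\rho v}{m_i}\Bigr)^{m_i}=\exp\Bigl(-T\Bigl[\log\frac T{\rho\tau}-1-\Ent(f_0)\Bigr]\Bigr).
\end{equation}

The torus has side $e^{kL/d}$ and there are at most $KL^3$ heavy cells. So in each coordinate direction some slab of width $3$ avoids them all. Cutting along the middles of these slabs, we regard the heavy cells as subsets of $\RR^d$ without changing adjacency. Let $f$ be the image of $f_0$ under $x\mapsto x/(1+2\eta)$. Then $\Ent(f)=\Ent(f_0)+O(\eta)$. Also $|\Ent(f)|\le C\log L$, because $f\le C/v$ and its support has measure at most $CL^3$.

Moving the points of an embedding within their subcubes lengthens each edge by at most $2\eta$. Hence $X(\chi^\eta)\le T^k(1-D_H(f))$, and \eqref{fine} gives
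\[
T\ge(1-C\eta)\,q\,\bigl(1+D_H(f)/k\bigr).
\]
With $b:=(L-C\log L)/k$, the right side of \eqref{pattern} is therefore at most
\begin{equation}\label{pattern2}
\exp\bigl(-q[L_*-\Theta_b(f)-C\eta L]\bigr).
\end{equation}
We have $f\in\mathcal D_b$ and $\ell(b)\sim\ell_n$. Proposition \ref{variational}(ii) and a sum over patterns complete the proof of \eqref{expansion}.

\emph{The second clique.} Suppose that, in one of the configurations above, a ball of diameter $1$ contains all but at most $c_1\ell_nq/2$ points of $\chi^\eta$. Then $f_0$ gives mass at least $1-c_1\ell(b)$ to a ball of diameter $1+2\eta$, so $f$ satisfies the hypothesis of Proposition \ref{variational}(iii). By \eqref{pattern2} and \eqref{expansion}, such patterns have total probability at most
\[
e^{-(d\kappa_d-o(1))q\ell_n}\,\PP(\UU)=o(\PP(\UU)).
\]
Thus, with conditional probability tending to $1$, every ball of diameter $1$ misses at least $c_1\ell_nq/2$ points of $\chi^\eta$. Since $\omega_n=o(\eta Q)$, Theorem \ref{main}(a)(2) shows that, with conditional probability tending to $1$, there are at most $C$ heavy cells. One of them contains at least $c\ell_nq$ of the missed points, and these points form a clique.
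\end{proof}

\end{document}
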